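\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\bav}[2]{\big\langle #1\big\rangle_{#2}}
\newcommand{\ve}{\varepsilon}
\newcommand{\BMO}{{\rm BMO}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The John--Nirenberg constant of $\BMO^p$]{The John--Nirenberg constant of $\BMO^p$ from the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Slavin's theorem on the John--Nirenberg constant of $\BMO^p((0,1))$, $1\le p\le2$, including all of its statements about the best constant in the integral inequality. The proof uses only the rising sun lemma and calculus in one variable. A variant of the argument shows that the John--Nirenberg constant is attained in the weak-type inequality for $p>2$, as conjectured by Slavin and Vasyunin.
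\end{abstract}

\maketitle

\section{Preliminaries and main results}

All functions are real-valued, $Q=(0,1)$, and $J$ stands for a subinterval of $Q$. We write $\av{\varphi}J=\frac1{|J|}\int_J\varphi$ and $s_+=\max\{s,0\}$. For $p\ge1$ and $\varphi\in L^1(Q)$, put
\[
\|\varphi\|_{\BMO^p}=\sup_J\bav{|\varphi-\av{\varphi}J|^p}J^{1/p},
\qquad
[e^\varphi]_{A_\infty}=\sup_J\bav{e^{\varphi-\av{\varphi}J}}J .
\]
The function
\[
E(\xi)=\frac{e^{-\xi}}{1-\xi}
\]
decreases from $\infty$ to $1$ on $(-\infty,0]$ and increases from $1$ to $\infty$ on $[0,1)$. So for $C>1$ the equation $E(\xi)=C$ has two roots, $\xi^-<0<\xi^+<1$. As in~\cite{s}, let
\[
k(C)=2\,\frac{(1-\xi^-)(1-\xi^+)}{\xi^+-\xi^-}\,(C-1),\qquad k(1)=0.
\]
This is an increasing bijection of $[1,\infty)$ onto $[0,\frac2e)$. Indeed, with $w_\pm=e^{\xi^\pm}$ and $h(w)=1-w+w\log w$ we have $h(w_\pm)=1-1/C$ and
\[
\frac2{k(C)}=\frac{w_+-1}{h(w_+)}+\frac{1-w_-}{h(w_-)}.
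\]
Since $h$ is strictly convex and $h(1)=h'(1)=0$, this sum decreases strictly and continuously from $\infty$ to $e$ as $w_+$ runs from $1$ to $e$ and $w_-$ runs from $1$ to $0$.

Our model function is $\ell(t)=\log(1/t)-1$, whose distribution on $Q$ is $e^{-s-1}\,ds$, $s>-1$. Hence $\av{\ell}Q=0$, and $\av{e^{\xi\ell}}Q$ equals $E(\xi)$ for $\xi<1$ and is infinite for $\xi\ge1$. Also, integrating by parts,
\[
\omega(p):=\av{|\ell|^p}Q^{1/p}
=\Big[\int_{-1}^\infty|s|^pe^{-s-1}ds\Big]^{1/p}
=\Big[\frac pe\Big(\Gamma(p)-\int_0^1t^{p-1}e^t\,dt\Big)+1\Big]^{1/p}.
\]

\subsection{Results for $\BMO^p$}
The best constants in the integral form of the John--Nirenberg inequality~\cite{jn} are
\[
C(\ve,p)=\sup\big\{[e^\varphi]_{A_\infty}:\|\varphi\|_{\BMO^p}\le\ve\big\},
\qquad
\ve_0(p)=\sup\{\ve: C(\ve,p)<\infty\}.
\]
The value $\ve_0(1)=2/e$ is due to Korenovskii~\cite{k1}, and $\ve_0(2)=1$ and $C(\ve,2)$ are due to Slavin and Vasyunin~\cite{sv}. Our purpose is to give a simple proof of the following theorem of Slavin~\cite[Theorem~1.1]{s}.

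\begin{theorem}\label{main}
Let $1\le p\le2$. Then $\ve_0(p)=\omega(p)$. If $p>1$, then
\begin{equation}\label{cep}
C(\ve,p)=\frac{e^{-\ve/\omega(p)}}{1-\ve/\omega(p)},\qquad (2-p)\,\omega(p)\le\ve<\omega(p),
\end{equation}
while for $p=1$,
\begin{equation}\label{ce1}
\frac{e^{-\frac e2\ve}}{1-\frac e2\ve}\le C(\ve,1)\le k^{-1}(\ve),\qquad 0\le\ve<\frac2e.
\end{equation}
\end{theorem}

Slavin and Vasyunin~\cite{sv2} later proved $\ve_0(p)=\omega(p)$ for $p>2$ by a more involved construction. The exponent $\omega(p)$ is known to be admissible in the weak-type inequality for $p=1$ (Korenovskii~\cite{k1}, Lerner~\cite{lerner}), for $p=2$ (Vasyunin and Volberg~\cite{vv}), and for $1<p<2$ (Slavin~\cite{s}). For $p>2$ this was conjectured in~\cite{sv2}, and we know of no earlier proof. It comes as a by-product of our method and is not needed for Theorem~\ref{main}.

\begin{theorem}\label{weak}
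For each $p>1$ there is $K(p)<\infty$ such that, whenever $0<\|\varphi\|_{\BMO^p}<\infty$,
\[
\frac1{|J|}\big|\{t\in J:|\varphi(t)-\av{\varphi}J|\ge\lambda\}\big|
\le K(p)\,e^{-\omega(p)\lambda/\|\varphi\|_{\BMO^p}}
\]
for all $J$ and all $\lambda\ge0$. Moreover, $\ve_0(p)=\omega(p)$.
\end{theorem}

\subsection{The result for $A_\infty$}
We take from~\cite{s} the idea of reversing the problem, so that the $A_\infty$-characteristic is fixed and the oscillation is bounded from below. The estimates needed are part of~\cite[Theorem~1.7]{s}, and it will be enough to prove them for bounded functions.

\begin{theorem}\label{dual}
Let $\varphi\in L^\infty(Q)$ and $C=[e^\varphi]_{A_\infty}>1$. Then
\begin{equation}\label{d1}
\|\varphi\|_{\BMO^1}\ge k(C).
\end{equation}
If $1<p\le2$ and $\xi^+\ge2-p$, then
\begin{equation}\label{dp}
\|\varphi\|_{\BMO^p}\ge\omega(p)\,\xi^+.
\end{equation}
\end{theorem}

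\subsection{The connection with earlier proofs}
In~\cite{s}, which contains the only proof of Theorem~\ref{main} known to us, these estimates are read off from explicit Bellman functions on a non-convex planar domain. One checks that the candidates are locally convex and then runs an induction on scales based on Vasyunin's splitting lemma. The passage to Theorem~\ref{main} uses Gehring's theorem and the continuity of $\ve\mapsto[e^{\ve\varphi}]_{A_\infty}$, and a separate calculation gives the norm of the logarithm.

Here we compare $\varphi$ directly with $\ell$, by one application of the rising sun lemma at each height and with no iteration. A single elementary inequality then gives both the reduction to bounded functions and the norm of the logarithm. We do not recover the Bellman functions themselves, which carry more information than Theorem~\ref{main}.

The rising sun lemma has long been a source of sharp constants on an interval. It was applied to $\BMO^1$ by Klemes~\cite{klemes}, Korenovskii~\cite{k1} and Lerner~\cite{lerner}, to Muckenhoupt and Gehring weights by Korenovskii~\cite{k2}, and recently to functions of bounded lower oscillation by Zhang~\cite{zhang}. What makes it work for $\BMO^p$ is that we extract from it inequalities that are linear in the distribution of $\varphi$, and so can be added up.

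Section~\ref{comparison} states these inequalities. Section~\ref{proofs} derives Theorems~\ref{dual} and~\ref{main} from them, and Section~\ref{sun} proves them. Section~\ref{weaktype} contains the proof of Theorem~\ref{weak}.

\section{The comparison theorem and discussion}\label{comparison}

For $\xi<1$, $\xi\ne0$, let
\[
g(s)=g_\xi(s)=(1-\xi)(e^{\xi s}-1)-\xi s.
\]

\begin{theorem}\label{comp}
Let $\psi\in L^\infty(Q)$ satisfy $[e^{\xi\psi}]_{A_\infty}\le E(\xi)$, and let $J$ be an interval with $\av{\psi}J=0$. Then for every $u\in\mathbb R$,
\begin{equation}\label{key}
\bav{g\big((\psi-u)_+\big)}J\le\bav{g\big((\ell-u)_+\big)}Q.
\end{equation}
The right-hand side is zero for $u\ge-1$.
\end{theorem}

\subsection{Discussion}
For $p=1$ we add two instances of~\eqref{key}, namely $u=0$ and $\xi=\xi^\pm$. For $p>1$ we integrate~\eqref{key} in $u$ against a non-negative density $\mu$, found by variation of constants. Superposing truncated kernels in this way is a classical device of generalized convexity; see~\cite{ks}.

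Both $g$ and $\mu$ have counterparts in~\cite{s}. In the variables $\av{\xi\psi}J$ and $\av{e^{\xi\psi}}J$, the equations $\av{g(\psi-u)}J=0$ describe the tangent lines along which Slavin's Bellman function is affine. The inequality $\mu\ge0$ is equivalent to the one to which local convexity is reduced in~\cite[Lemma~4.5]{s}. We prove it afresh, by a symmetry argument.

\section{Proofs of Theorems~\ref{dual} and~\ref{main}}\label{proofs}

We begin with two lemmas. The first inequality below is known in the theory of stochastic orders~\cite[Section~3.B]{ss}; for truncations in $\BMO^p$ see also the appendix of~\cite{sz}.

\begin{lemma}\label{contr}
Let $p\ge1$ and $\varphi\in L^p(J)$, and let $T\colon\mathbb R\to\mathbb R$ be non-decreasing and $1$-Lipschitz. Then
\[
\bav{|T(\varphi)-\av{T(\varphi)}J|^p}J\le\bav{|\varphi-\av{\varphi}J|^p}J.
\]
Consequently, $\|\ell\|_{\BMO^p}=\omega(p)$.
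\end{lemma}

\begin{proof}
Write $\varphi-\av{\varphi}J=Y+Z$ with $Y=T(\varphi)-\av{T(\varphi)}J$. By convexity, $|Y+Z|^p\ge|Y|^p+WZ$, where $W=p|Y|^{p-1}\sgn Y$. Both $W$ and $Z$ are non-decreasing functions of $\varphi$, so $(W(s)-W(t))(Z(s)-Z(t))\ge0$. Averaging over $J\times J$ gives $\av{WZ}J\ge\av WJ\av ZJ=0$, and the inequality follows.

If $(a,b)\subset Q$, then $\ell(a+(b-a)t)=T(\ell(t))$ for $t\in Q$, where
\[
T(s)=-\log\big(a+(b-a)e^{-s-1}\big)-1,\qquad 0<T'\le1.
\]
Thus the oscillation of $\ell$ over $(a,b)$ is at most its oscillation over $Q$.
\end{proof}

\begin{lemma}\label{repr}
Let $1<p\le2$, $0<\xi<1$, $\xi\ge2-p$, and $M>0$. There are constants $a,b,c$ and a function $\mu$ with $0\le\mu(u)\le p(p-1)|u|^{p-2}$ such that
\begin{equation}\label{taylor}
|s|^p=a+bs+ce^{\xi s}-\frac1{\xi^2}\int_{-M}^\infty g\big((s-u)_+\big)\mu(u)\,du,\qquad s\ge-M.
\end{equation}
\end{lemma}

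\begin{proof}
Let $f(s)=|s|^p$ and $F(u)=\int_u^\infty f(s)e^{u-s}ds$. Then $F-F'=f$, so $F''$ is locally absolutely continuous. Define, away from the origin,
\[
\mu=\xi F''-F'''=f''-(1-\xi)F''.
\]
Put $\kappa(s)=(e^{\xi s}-1-\xi s)/\xi^2$ and $R(s)=\int_{-M}^s\kappa(s-u)\mu(u)\,du$. Then $R'''-\xi R''=\mu$, so $(F+R)'''=\xi(F+R)''$ a.e., and $F+R$ is a linear combination of $1$, $s$ and $e^{\xi s}$. The same is then true of $(F+R)-(F+R)'=f+R-R'$. Since $\kappa-\kappa'=g/\xi^2$ and $g(0)=0$, this is~\eqref{taylor}.

It remains to bound $\mu$. We have $F''(u)=\int_u^\infty\big(f'(s)-f'(u)\big)e^{u-s}ds\ge0$. As $\int_u^\infty se^{u-s}ds=u+1$, it follows that for $u\ne0$,
\[
F''(u)-p|u|^{p-2}=pe^u\int_u^\infty s\big(|s|^{p-2}-|u|^{p-2}\big)e^{-s}\,ds.
\]
The integrand is non-positive for $s\ge|u|$. If $u<0$, pairing $s$ with $-s$ shows that the rest of the integral equals
\[
-2\int_0^{|u|}s\big(s^{p-2}-|u|^{p-2}\big)\sinh s\,ds\le0.
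\]
Hence $0\le(p-1)F''\le f''$. Since $0<1-\xi\le p-1$, we get $0\le\mu\le f''$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dual}]
Fix $J$ and let $\theta=\varphi-\av{\varphi}J$. Theorem~\ref{comp} with $u=0$, $\xi=\xi^\pm$ and $\psi=\theta/\xi^\pm$ gives
\[
\bav{e^{\max\{\theta,0\}}-1}J\le\frac{\av{|\theta|}J}{2(1-\xi^+)},\qquad
\bav{e^{\min\{\theta,0\}}-1}J\le-\frac{\av{|\theta|}J}{2(1-\xi^-)}.
\]
The sum of these inequalities is
\[
\av{e^\theta}J-1\le\frac{C-1}{k(C)}\,\av{|\theta|}J.
\]
The supremum of the left-hand side over $J$ is $C-1$, which proves~\eqref{d1}.

For~\eqref{dp}, let $\xi=\xi^+$ and $\psi=\theta/\xi$. Apply Lemma~\ref{repr} with $M=1+2\|\varphi\|_\infty/\xi$, so that $c$ does not depend on $J$. Average~\eqref{taylor} over $J$ with $s=\psi$, and over $Q$ with $s=\ell$. Fubini's theorem applies, because $\psi$ is bounded and $\av{|g((\ell-u)_+)|}Q=O(e^{-u})$ for $u\ge-M$. Subtracting, and using~\eqref{key} and $\mu\ge0$, we obtain
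\[
\xi^{-p}\|\varphi\|_{\BMO^p}^p-\omega(p)^p\ \ge\ \av{|\psi|^p}J-\av{|\ell|^p}Q\ \ge\ c\,\big(\av{e^\theta}J-C\big).
\]
By the definition of $C$, a suitable choice of $J$ makes the right-hand side arbitrarily close to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\omega=\omega(p)$ and note that $\omega(1)=2/e$. By Lemma~\ref{contr}, the function $\ve\ell/\omega$ has norm $\ve$. Therefore, for every $p\ge1$,
\begin{equation}\label{lower}
C(\ve,p)\ge E(\ve/\omega)\quad\text{if }\ve<\omega,\qquad C(\ve,p)=\infty\quad\text{if }\ve\ge\omega.
\end{equation}

For the upper bounds, let $\|\varphi\|_{\BMO^p}\le\ve$. The truncations $\varphi_n=\max\{-n,\min\{\varphi,n\}\}$ converge to $\varphi$ a.e.\ and in $L^1$, and they have norm at most $\ve$ by Lemma~\ref{contr}. By Fatou's lemma, $[e^\varphi]_{A_\infty}\le\liminf[e^{\varphi_n}]_{A_\infty}$. So we may assume that $\varphi$ is bounded, and also that $C=[e^\varphi]_{A_\infty}>1$.

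If $p=1$ and $\ve<2/e$, then~\eqref{d1} gives $C\le k^{-1}(\ve)$. If $1<p\le2$ and $2-p\le\ve/\omega<1$, then either $\xi^+<2-p$ or~\eqref{dp} applies. In both cases $\xi^+\le\ve/\omega$, that is, $C\le E(\ve/\omega)$. Together with~\eqref{lower}, this proves~\eqref{cep}, \eqref{ce1} and $\ve_0(p)=\omega$.
\end{proof}

\section{The rising sun lemma and the comparison inequality}\label{sun}

We use F.~Riesz's lemma in the form given by Klemes~\cite{klemes}, and include the standard proof.

\begin{lemma}\label{riesz}
If $\psi\in L^1(J)$ and $\av{\psi}J\le\lambda$, there is an at most countable family of disjoint intervals $I_j\subset J$ such that $\av{\psi}{I_j}=\lambda$ for all $j$ and $\psi\le\lambda$ a.e.\ on $J\setminus\bigcup I_j$.
\end{lemma}

\begin{proof}
Let $J=(a,b)$, $H(t)=\int_a^t(\psi-\lambda)$ and $m(t)=\max_{[t,b]}H$. Let $c$ be the last zero of $H$ in $[a,b]$. Since $H(b)\le0$, we have $H=m$ at $c$ as well as at $b$. Take $(a,c)$, if it is non-empty, and the components of $\{t\in(c,b):H(t)<m(t)\}$. On each component $m$ is constant, so $H$ has equal values at the ends of every chosen interval. On the rest of $(c,b)$ the function $H$ agrees with the non-increasing function $m$, so $\psi-\lambda=H'\le0$ a.e.\ there.
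\end{proof}

\begin{proof}[Proof of Theorem~\ref{comp}]
The function $g$ is convex, $g(0)=0$, and $g(1)=1/E(\xi)-1<0$. Hence $g\ge0$ on $(-\infty,0]$ and $g\le0$ on $[0,1]$. In other words,
\begin{equation}\label{sign}
g(s_+)\le g(s)\quad\text{for all }s,\qquad g(s_+)\le0\quad\text{for }s\le1.
\end{equation}

Let $u\ge-1$. The right-hand side of~\eqref{key} is $e^{-u-1}\int_0^\infty g(s)e^{-s}ds=0$. Apply Lemma~\ref{riesz} with $\lambda=u+1$. Off the intervals $I_j$ we have $g((\psi-u)_+)\le0$ a.e., by~\eqref{sign}. On each $I_j$ we have $\av{\psi-u}{I_j}=1$, so
\[
\bav{g\big((\psi-u)_+\big)}{I_j}\le\av{g(\psi-u)}{I_j}\le(1-\xi)\big(E(\xi)e^\xi-1\big)-\xi=0.
\]
Adding these contributions gives~\eqref{key}.

Let $u<-1$. Since $\av{\psi}J=\av{\ell}Q$ and $\av{e^{\xi\psi}}J\le E(\xi)=\av{e^{\xi\ell}}Q$,
\[
\bav{g\big((\psi-u)_+\big)}J\le\av{g(\psi-u)}J\le\av{g(\ell-u)}Q.
\]
This is~\eqref{key}, because $\ell>u$.
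\end{proof}

The proof of Theorem~\ref{main} is now complete.

\section{The weak-type inequality and the range $p>2$}\label{weaktype}

Above we worked on an interval that nearly maximizes the exponential average. We now work on one that nearly maximizes a weighted distribution function.

\begin{proof}[Proof of Theorem~\ref{weak}]
Let $f(s)=|s|^p$ and, for $a\ge0$,
\[
A(a)=\int_0^1(1-t)f''(a-1+t)\,dt,\qquad B(a)=\int_0^\infty e^{-t}f''(a-1+t)\,dt.
\]
These functions are positive and continuous, and $B(a)/A(a)\to2$ as $a\to\infty$. Thus $L=\sup_{a\ge0}B(a)/A(a)$ is finite and at least $2$. Let
\[
d(J,a)=\frac1{|J|}\big|\{t\in J:\varphi(t)-\av{\varphi}J>a\}\big|,\qquad N=\sup_{J,\ a\ge0}e^ad(J,a).
\]
We claim that $\|\varphi\|_{\BMO^p}\le\omega(p)$ implies $N\le L$. By Lemma~\ref{contr} and Fatou's lemma we may assume that $\varphi$ is bounded and non-constant, so that $0<N<\infty$.

Take $0<\rho<1$, and choose $J$ and $a$ with $d(J,a)\ge\rho Ne^{-a}$. Necessarily $a\le2\|\varphi\|_\infty$. Put $\psi=\varphi-\av{\varphi}J$ and $D(u)=\av{(\psi-u)_+}J$. For $-1\le u\le a-1$, the intervals $I_j$ of Lemma~\ref{riesz} with $\lambda=u+1$ cover almost all of $\{t\in J:\psi(t)>a\}$, and $\sum|I_j|=\sum\int_{I_j}(\psi-u)\le|J|D(u)$. Hence
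\[
\rho Ne^{-a}\le\sum_j\frac{|I_j|}{|J|}\,d(I_j,a-u-1)\le Ne^{u+1-a}D(u).
\]
This and the trivial bound $D(u)\ge(a-u)\,d(J,a)$ give
\begin{equation}\label{tails}
D(u)\ge
\begin{cases}
\rho\,e^{-u-1},&-1\le u\le a-1,\\
\rho Ne^{-a}(a-u),&a-1<u\le a.
\end{cases}
\end{equation}

On the other hand, by Taylor's formula and convexity,
\[
f(s)\ge f(-1)+f'(-1)(s+1)+\int_{-1}^\infty(s-u)_+f''(u)\,du,
\]
with equality for $s\ge-1$. We have $\av{\psi}J=\av{\ell}Q$ and $\av{f(\psi)}J\le\av{f(\ell)}Q$, while $\av{(\ell-u)_+}Q=e^{-u-1}$ for $u\ge-1$. Therefore
\[
\int_{-1}^\infty D(u)f''(u)\,du\le\int_{-1}^\infty e^{-u-1}f''(u)\,du=B(0).
\]
By~\eqref{tails}, the left-hand side is at least $\rho\big(B(0)-e^{-a}B(a)\big)+\rho Ne^{-a}A(a)$. So
\[
N\le L+\frac{1-\rho}\rho\cdot\frac{e^aB(0)}{A(a)}.
\]
As $\rho\to1$ the number $a$ stays in $[0,2\|\varphi\|_\infty]$, and the claim follows.

Applying the claim to $\pm\omega(p)\varphi/\|\varphi\|_{\BMO^p}$ gives the weak-type inequality with $K(p)=2L$ and with $>\lambda$ in place of $\ge\lambda$. The stated form follows by approaching $\lambda$ from below, the case $\lambda=0$ being trivial. Integrating it against $e^\lambda\,d\lambda$ shows that $C(\ve,p)<\infty$ for $\ve<\omega(p)$. With~\eqref{lower}, this gives $\ve_0(p)=\omega(p)$.
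\end{proof}

The constant $K(p)$ obtained here is not meant to be optimal. For $p=2$ it equals $4$, whereas the best value is $e$~\cite{vv}.

\end{document}
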